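\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FLe}{\mathrm{FL}_{e}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Dis}{\mathfrak D_\sigma}
\newcommand{\X}{\mathbf X}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}

\begin{document}

\begin{frontmatter}

\title{Interpolation and amalgamation in varieties generated by commutative residuated chains}
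\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Craig interpolation and amalgamation in arbitrary varieties of semilinear commutative residuated lattices, which correspond to the axiomatic extensions of uninorm logic.
Every such variety with Craig interpolation satisfies $x^{n+1}=x^n$ for some $n$.
It follows that exactly three consistent axiomatic extensions of monoidal t-norm logic MTL have Craig interpolation: classical logic, three-valued G\"odel logic, and G\"odel--Dummett logic.
We then show that no comparable list exists for amalgamation, or for Craig interpolation without weakening.
To every universal class of bounded discretely ordered structures in a finite signature we attach a variety of involutive MTL-algebras.
This variety has the Amalgamation Property exactly when the class has amalgamation and joint embedding.
As a result, continuum many varieties of involutive MTL-algebras have the Amalgamation Property.
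A modification gives continuum many extensions of involutive uninorm logic with Craig interpolation, and continuum many such logics when either half of weakening, or the falsum constant, is omitted from MTL's setting together with integrality as specified below.
Finally, amalgamation and Craig interpolation are both undecidable for finitely axiomatized extensions of involutive MTL.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Commutative residuated lattices are the algebraic models of substructural logics with exchange \cite{GalatosEtAl}.
The semilinear ones, which are the subdirect products of chains, model the fuzzy logics: uninorm logic UL, its involutive extension IUL \cite{MetcalfeMontagna}, and their counterparts with weakening, MTL and IMTL \cite{EstevaGodo}.
For these logics, deductive interpolation is equivalent to the Amalgamation Property (AP) of the corresponding variety, and the Craig Interpolation Property (CIP) implies both \cite{GalatosEtAl,MetcalfeMontagnaTsinakis}.
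Maksimova determined all superintuitionistic logics with interpolation \cite{Maksimova}, and her theorem is the model for the subject.
The basic question is whether the fuzzy logics admit a similar classification.

For CIP the known answers are partial.
Three consistent logics on Maksimova's list extend MTL, namely classical logic, three-valued G\"odel logic, and G\"odel--Dummett logic.
They are the only consistent extensions of H\'ajek's basic logic with CIP \cite{Montagna}; see also \cite{BaazVeith}.
Marchioni and Metcalfe refuted CIP for further non-idempotent families with weakening, including all consistent non-classical extensions of IMTL, and showed that exactly nine varieties of Sugihara monoids have it \cite{MarchioniMetcalfe}.
A recent account is given in \cite{GiessenJalaliKuznets}.
To our knowledge, the classification over MTL itself has remained open.

For AP, the existing classifications in the commutative semilinear setting all produce countable lists.
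Countably many varieties of MV-algebras \cite{DiNolaLettieri} and of BL-algebras \cite{FussnerSantschiBL} have AP, as do exactly sixty idempotent varieties \cite{FussnerMetcalfeSantschi}.
The varieties of all MTL-algebras and of all semilinear involutive algebras fail AP \cite{GiustariniUgolini,FussnerSantschiSemilinear}.
Jenei \cite{JeneiAmalg} analysed odd and even involutive chains through their layer groups \cite{JeneiRep}.
He found non-equational classes of chains with AP, but among the varieties they generate only abelian lattice-ordered groups retain it.
Continuum-sized families with AP have been obtained by giving up commutativity \cite{FussnerMetcalfeSantschi} or semilinearity \cite{FussnerSantschiLinear}.

The present paper assumes no structure theory and treats all semilinear commutative varieties.
It has three main results.

First, CIP forces an identity $x^{n+1}=x^n$ (Theorem~\ref{thm:potency}).
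Interpolation for a single implication yields a term that approximates square roots.
Along the powers of an element of infinite order, however, every term grows with an integer slope.
This completes the classification over MTL, where the three known logics are the only ones (Theorem~\ref{thm:mtl}).
It also completes it for odd and even involutive chains (Theorem~\ref{thm:odd-even}).

Second, the amalgamation problem for involutive MTL-algebras contains the amalgamation problem for arbitrary universal classes of bounded discretely ordered structures (Theorem~\ref{thm:transfer}).
Thus continuum many extensions of IMTL have deductive interpolation.
The same construction gives continuum many extensions of IUL with CIP.
It also shows that the classification over MTL needs both weakening axioms (Theorem~\ref{thm:continuum}).

Third, AP and CIP are undecidable for finitely axiomatized extensions of IMTL (Theorem~\ref{thm:undecidable}).
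In particular, although only three consistent extensions of MTL have CIP, no algorithm recognizes their axiomatizations.

Two ideas come from earlier work.
Testing CIP on Kleene-type implications goes back to \cite{BaazVeith,MarchioniMetcalfe}.
Uniformly recurrent words were used to produce continuum many varieties of non-commutative residuated lattices in \cite{GalatosMinimal,FussnerMetcalfeSantschi}.
The slope argument and the encoding of ordered structures in commutative involutive chains appear to be new.

Section~\ref{sec:preliminaries} collects the background.
Section~\ref{sec:negative} proves the restrictions imposed by CIP.
Section~\ref{sec:construction} constructs the chains, Section~\ref{sec:positive} proves the transfer and continuum theorems, and Section~\ref{sec:undecidability} treats the decision problems.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Algebraic setting}

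A \emph{commutative residuated lattice} $(X,\wedge,\vee,\cdot,\to,t)$ is a lattice with a commutative monoid operation, with unit $t$, such that
$$
 xy\leq z\quad\Longleftrightarrow\quad y\leq x\to z .
$$
An \emph{$\FLe$-algebra} has an additional constant $f$, and we put $x'=x\to f$.
It is \emph{involutive} if $x''=x$.
An involutive chain is \emph{odd} if $f=t$, and \emph{even} if $f$ is the lower cover of $t$.
An algebra is \emph{semilinear} if it is a subdirect product of chains, and a variety is semilinear if all its members are.

An \emph{MTL-algebra} is a semilinear $\FLe$-algebra satisfying the weakening axioms $x\leq t$ and $f\leq x$.
The involutive MTL-algebras are called \emph{IMTL-algebras}, and the idempotent ones \emph{G\"odel algebras}.
\emph{Sugihara monoids} are the distributive idempotent involutive $\FLe$-algebras.
The language of UL and IUL often includes constants for the lattice bounds.
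This causes no difficulty: Theorem~\ref{thm:potency} allows arbitrary constants, and in every $\FLe$-chain constructed below the bounds are values of closed terms.

We use two standard facts \cite{GalatosEtAl}.
A nontrivial congruence identifies $t$ with some element below $t$.
By J\'onsson's Lemma, every chain in the variety generated by a class of chains is a homomorphic image of a subalgebra of an ultraproduct of generators.
The following test for involutive chains is also well known.

\begin{lemma}\label{lem:dualizing}
Let $X$ be a chain with an order-reversing involution $'$ and a commutative monoid operation with unit $t$, and put $f=t'$.
Suppose that $xy\leq f$ is equivalent to $x\leq y'$.
Then $X$ is an involutive $\FLe$-chain with $x\to y=(xy')'$.
\end{lemma}

\begin{proof}
Both $xy\leq z$ and $y\leq(xz')'$ are equivalent to $xyz'\leq f$.
\end{proof}

\subsection{Amalgamation and interpolation notions}

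\begin{definition}
A \emph{V-formation} in a class $\K$ is a pair of embeddings $\iota_1:\mathbf A\to\mathbf B$ and $\iota_2:\mathbf A\to\mathbf C$ between members of $\K$.
The class has \emph{AP} if for every V-formation there are embeddings $\eta_1,\eta_2$ of $\mathbf B,\mathbf C$ into one member of $\K$ with $\eta_1\iota_1=\eta_2\iota_2$.
It has the \emph{Joint Embedding Property} (JEP) if any two members embed into a third.
\end{definition}

\begin{definition}
A variety has \emph{CIP} if, whenever it satisfies $\varphi(\bar x,\bar y)\leq\psi(\bar x,\bar z)$ with $\bar x,\bar y,\bar z$ disjoint, there is a term $\chi(\bar x)$ such that it satisfies $\varphi\leq\chi\leq\psi$.
\end{definition}

For varieties of commutative residuated lattices or $\FLe$-algebras, CIP implies AP \cite{GalatosEtAl,MetcalfeMontagnaTsinakis}.

\begin{lemma}\label{lem:simple-transfer}
Let $\V$ be a variety of MTL-algebras whose nontrivial chains are all simple.
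Then $\V$ has AP if and only if the class of its nontrivial chains has AP.
\end{lemma}

\begin{proof}
By \cite[Corollary~3.5]{FussnerSantschiBL}, which rests on \cite{FussnerMetcalfe}, $\V$ has AP if and only if every V-formation of chains in $\V$ with $\iota_2$ essential has an amalgam among the chains in $\V$.
Here $\iota_2$ is \emph{essential} if each homomorphism from $\mathbf C$ that is injective on the image of $\iota_2$ is injective.
An embedding of a nontrivial algebra into a simple algebra is essential.
A trivial MTL-algebra embeds only into trivial ones.
\end{proof}

\section{Negative results for Craig interpolation}\label{sec:negative}

\subsection{Terms have integer slopes}

In this subsection, $\mathbf A$ is a commutative residuated chain, possibly with further constants, and $a\in A$ has pairwise distinct powers.
Let $\sqsubseteq$ denote $\leq$ if $a>t$, and $\geq$ if $a<t$.
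Multiplication preserves $\sqsubseteq$, and $x\sqsubseteq ax$ for all $x$.

For $x\sqsubseteq y$, let $d(x,y)=d(y,x)$ be the least $k\in\N$ with $y\sqsubseteq a^kx$, or $\infty$ if there is none.
Being at finite distance is an equivalence relation compatible with multiplication.
Its classes are convex, and we call them \emph{blocks}.
Call $x$ \emph{fixed} if $ax=x$.
A fixed element is the $\sqsubseteq$-greatest element of its block, so each block contains at most one.

If $x\sqsubseteq y\sqsubseteq z$ lie in one block, then
$$
 d(x,y)+d(y,z)-1\leq d(x,z)\leq d(x,y)+d(y,z).
$$
For the first inequality, we may suppose that $i=d(x,y)$ and $j=d(y,z)$ are positive, and then $a^{i+j-2}x\sqsubseteq a^{j-1}y\sqsubset z$.

Choose a base point $o$ in each block.
For $x$ in that block, put $\pi(x)=d(o,x)$ if $o\sqsubseteq x$, and $\pi(x)=-d(o,x)$ otherwise.
Then, for $x\sqsubseteq y$ in one block,
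\begin{equation}\label{eq:position}
 |\pi(y)-\pi(x)-d(x,y)|\leq1 .
\end{equation}

\begin{lemma}\label{lem:product}
Let $E$ and $F$ be blocks.
The function
$$
 \Phi(x,y)=\pi(xy)-\pi(x)-\pi(y)
$$
is bounded on the set of pairs $(x,y)\in E\times F$ for which $xy$ is not fixed.
\end{lemma}

\begin{proof}
Let $(x,y)$ be such a pair, and take $x_0\sqsubseteq x$ in $E$ and $y_0\sqsubseteq y$ in $F$.
Put $m=d(x_0,x)+d(y_0,y)$.
Then $xy\sqsubseteq a^mx_0y_0$, and $a^{m-2}x_0y_0\sqsubseteq xy$ if $m\geq2$.
If $xy\sqsubseteq a^lx_0y_0$ for some $l<m-2$, then
$$
 axy\sqsubseteq a^{m-2}x_0y_0\sqsubseteq xy,
$$
and $xy$ would be fixed.
Hence $m-2\leq d(x_0y_0,xy)\leq m$, and \eqref{eq:position} gives $|\Phi(x,y)-\Phi(x_0,y_0)|\leq5$.
Any two pairs in $E\times F$ have a common $\sqsubseteq$-lower bound $(x_0,y_0)$ in $E\times F$, so the lemma follows.
\end{proof}

Call $z$ \emph{regular} if either $a>t$ and $az\neq z$, or $a<t$ and $a\to z\neq z$.

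\begin{lemma}\label{lem:residual}
Let $E$ and $F$ be blocks, and let $(x,y)$ range over $E\times F$.
\begin{enumerate}[(i)]
\item The regular values of $x\to y$ lie in one block, and $\pi(x\to y)-\pi(y)+\pi(x)$ is bounded on the pairs with a regular value.
\item At most two values of $x\to y$ are not regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z=x\to y$ be regular.
If $a>t$, put $w=z$.
Since $aw>z$, we have $xw\leq y<axw$.
If $a<t$, put $w=a\to z$.
Since $aw\leq z<w$, we have $axw\leq y<xw$.
In both cases
$$
 d(w,z)\leq1,\qquad d(xw,y)\leq1,\qquad xw\text{ is not fixed}.
$$

Let $\tilde x,\tilde y,\tilde w$ come from a second pair with a regular value.
Suppose that $w\sqsubset\tilde w$ lie in different blocks.
Then $a^nw\sqsubseteq\tilde w$ for all $n$.
Choose $k$ with $x\sqsubseteq a^k\tilde x$.
For all $n$ we get
$$
 a^nxw\sqsubseteq a^{n+k}\tilde xw\sqsubseteq\tilde x\tilde w .
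$$
Both $xw$ and $\tilde x\tilde w$ belong to $F$, so $\tilde x\tilde w\sqsubseteq a^nxw$ for some $n$.
Therefore $a\tilde x\tilde w\sqsubseteq a^{n+1}xw\sqsubseteq\tilde x\tilde w$, although $\tilde x\tilde w$ is not fixed.
By symmetry, all the elements $w$ lie in one block.
Now apply Lemma~\ref{lem:product} to the pairs $(x,w)$.

(ii) Suppose first that $a<t$, and that $z=x\to y$ and $\tilde z=\tilde x\to\tilde y$ are not regular.
Choose $k$ with $a^kx\leq\tilde x$ and $a^k\tilde y\leq y$.
Then $a^{2k}\tilde zx\leq y$, so $\tilde z\leq a^{2k}\to z=z$.
By symmetry, $z=\tilde z$.

Now suppose that $a>t$, so that the non-regular elements are the fixed ones.
If $u$ is fixed, then $xu$ is fixed and its block does not depend on $x\in E$.
Hence $xu$ itself does not depend on $x\in E$.
A fixed element is at most $y$ exactly when it lies below the block $F$ or equals $y$.
Thus the set of fixed $u$ with $xu\leq y$ depends only on whether $y$ is the fixed element of $F$.
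A fixed value of $x\to y$ is the greatest element of this set.
\end{proof}

\begin{proposition}\label{prop:slopes}
Let $\tau$ be a term in one variable, and let $M\subseteq\N$ be infinite.
There are an infinite $M_0\subseteq M$ and an integer $k$ such that the elements $\tau(a^n)$, $n\in M_0$, lie in one block and $\pi(\tau(a^n))-kn$ is bounded on $M_0$.
\end{proposition}

\begin{proof}
We argue by induction on $\tau$ and call $k$ its slope.
Constants have slope $0$.
The variable has slope $1$, since $d(t,a^n)=n$.

For a compound term, shrink $M$ twice so that the two immediate subterms have slopes $k$ and $l$.
A meet or a join agrees with one of its arguments for infinitely many $n$.
A product that is fixed for infinitely many $n$ is constant on those $n$.
Otherwise it has slope $k+l$, by Lemma~\ref{lem:product}.
A residual that is non-regular for infinitely many $n$ is constant on an infinite set, by Lemma~\ref{lem:residual}(ii).
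Otherwise it has slope $l-k$, by Lemma~\ref{lem:residual}(i).
\end{proof}

\subsection{The square-root obstruction}

\begin{lemma}\label{lem:root}
Let $\V$ be a semilinear variety with CIP.
There is a term $\rho$ in one variable such that $\V$ satisfies
\begin{equation}\label{eq:root}
 y\leq\rho(y^2)\leq y\to y^2 .
\end{equation}
\end{lemma}

\begin{proof}
Every chain satisfies
$$
 y\wedge(y\to x)\leq z\vee(z\to x),
$$
because either $y\leq z$ or $y\to x\leq z\to x$.
Let $\rho(x)$ be an interpolant.
Substitute $z=y$ and $x=y^2$, and use $y\leq y\to y^2$.
\end{proof}

\begin{theorem}\label{thm:potency}
Let $\V$ be a variety of semilinear commutative residuated lattices, with any set of additional constants.
If $\V$ has CIP, then it satisfies $x^{n+1}=x^n$ for some $n$.
\end{theorem}

\begin{proof}
Suppose that no such identity holds.
For each $n$, some chain in $\V$ has an element whose first $n$ powers are distinct.
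An ultraproduct of these chains has an element $a$ with pairwise distinct powers.

For $n\geq1$, let $b$ be the larger of $a^{n-1}$ and $a^{n+1}$.
Since $a^nb>a^{2n}$, formula \eqref{eq:root} gives
$$
 a^n\leq\rho(a^{2n})\leq a^n\to a^{2n}<b .
$$
Hence $\pi(\rho(a^{2n}))-n$ is bounded.
On the other hand, Proposition~\ref{prop:slopes}, applied to the set of even numbers, gives an integer $k$ such that $\pi(\rho(a^{2n}))-2kn$ is bounded on an infinite set.
This is impossible.
\end{proof}

\subsection{Two complete classifications}

\begin{theorem}\label{thm:mtl}
Exactly three nontrivial varieties of MTL-algebras have CIP: Boolean algebras, the variety generated by the three-element G\"odel chain, and the variety of all G\"odel algebras.
\end{theorem}

\begin{proof}
These are precisely the nontrivial varieties of G\"odel algebras with CIP \cite{Maksimova}.
It therefore suffices to show that a variety $\V$ of MTL-algebras with CIP is idempotent.

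Let $a$ be a non-idempotent element of a chain in $\V$.
By Theorem~\ref{thm:potency}, its powers decrease to an idempotent $r<a$.
Let $y$ be the least of the powers $a,a^2,\ldots$ that is strictly above $r$.
Then $y^2=r$, and \eqref{eq:root} gives
$$
 r<y\leq\rho(r)\leq y\to r<t .
$$
Consequently $\{f,r,t\}$ is not a subuniverse.

Since $\{f,t\}$ is always a subuniverse, $r\neq f$.
A nilpotent element other than $f$ would be a non-idempotent element with $r=f$, so the chain has none.
If $uv=f$, then $(u\wedge v)^2=f$, and hence $u=f$ or $v=f$.
Thus $r\to f=f$.
But then $\{f,r,t\}$ is a subuniverse, a contradiction.
\end{proof}

\begin{theorem}\label{thm:odd-even}
Let $\V$ be a semilinear variety of involutive $\FLe$-algebras in which every chain is odd or even.
Then $\V$ has CIP if and only if it is one of the nine varieties of Sugihara monoids with CIP determined in \cite{MarchioniMetcalfe}.
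\end{theorem}

\begin{proof}
In an odd or even involutive chain, $x<x_1$ and $y<y_1$ imply $xy<x_1y_1$ \cite[Lemma~3.1(xv)]{JeneiRep}.
Thus squaring is injective.
If $a\neq a^2$, then $a^{2^k}\neq a^{2^{k+1}}$ for every $k$.
By Theorem~\ref{thm:potency}, CIP therefore forces idempotence, so that $\V$ consists of Sugihara monoids.
\end{proof}

\section{Ordered structures inside involutive chains}\label{sec:construction}

\begin{definition}\label{def:discrete}
Let $\sigma$ be a signature consisting of $\leq$ and finitely many operation symbols, among them constants $\lo,\hi$ and unary symbols $\suc,\pre$.
Let $\Dis$ be the class of $\sigma$-structures with the following properties:
\begin{enumerate}[(D1),leftmargin=3em]
\item $\leq$ is a total order with least element $\lo$ and greatest element $\hi\neq\lo$;
\item $\suc(x)$ is the upper cover of $x$ for $x\neq\hi$, and $\suc(\hi)=\hi$;
\item $\pre(x)$ is the lower cover of $x$ for $x\neq\lo$, and $\pre(\lo)=\lo$.
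\end{enumerate}
\end{definition}

The remaining operations are arbitrary and need not be monotone.
The class $\Dis$ is axiomatized by finitely many universal sentences.
We encode each $\D\in\Dis$ in two steps.

\subsection{Making the operations residuated}

List all the operations of $\D$, constants included, as $F_1,\ldots,F_m$.
Regard them as $k$-ary for one fixed $k\geq1$, and put $n=k+m$.
Let $Q(\D)$ be the lexicographically ordered set $D^n$ with a new least element $0$.
Its greatest element is $1=(\hi,\ldots,\hi)$.
Each $u\in D^n$ has a lower cover $u_{\downarrow}$ in $Q(\D)$, computed from its coordinates by means of $\pre$, $\lo$ and $\hi$.

For $u,v\in D^n$ put
\begin{align*}
 \mu(u,v)&=(u_1,v_1,\ldots,v_{n-1}),\\
 \nu(u)&=\bigl(u_1,\ldots,u_k,F_1(u_1,\ldots,u_k),\ldots,F_m(u_1,\ldots,u_k)\bigr).
\end{align*}
Let $\mu$ and $\nu$ take the value $0$ whenever an argument is $0$.
Both maps are residuated:
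$$
 \mu(u,v)\leq w\iff v\leq u\backslash w\iff u\leq w/v,
 \qquad
 \nu(u)\leq w\iff u\leq\nu^\sharp(w).
$$
Indeed, for $u,v,w\in D^n$,
\begin{align*}
 u\backslash w&=
 \begin{cases}
  1&\text{if }u_1<w_1,\\
  (w_2,\ldots,w_n,\hi)&\text{if }u_1=w_1,\\
  0&\text{if }u_1>w_1,
 \end{cases}\\
 w/v&=
 \begin{cases}
  (w_1,\hi,\ldots,\hi)&\text{if }\mu(w,v)\leq w,\\
  (w_1,\lo,\ldots,\lo)_{\downarrow}&\text{otherwise},
 \end{cases}\\
 \nu^\sharp(w)&=
 \begin{cases}
  (w_1,\ldots,w_k,\hi,\ldots,\hi)&\text{if }\nu(w)\leq w,\\
  (w_1,\ldots,w_k,\lo,\ldots,\lo)_{\downarrow}&\text{otherwise}.
 \end{cases}
\end{align*}
In the remaining cases $0\backslash w=w/0=1$ for all $w$, and $u\backslash0=0/u=\nu^\sharp(0)=0$ for $u\neq0$.

For $x\in D$, write $\hat x=(x,\hi,\ldots,\hi)$.

\begin{lemma}\label{lem:Q}
The subsets of $Q(\D)$ that contain $0,1$ and are closed under $\mu,\backslash,/,\nu,\nu^\sharp$ are exactly the sets $Q(\E)$, where $\E$ is a substructure of $\D$.
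\end{lemma}

\begin{proof}
The formulas above show that each $Q(\E)$ is closed.
Conversely, let $S$ be closed, and put $E=\{x\in D:\hat x\in S\}$.
Then $\hi\in E$.
For $u\in D^n$ we have
\begin{equation}\label{eq:coordinates}
\begin{gathered}
 \mu(u,1)=\hat u_1,\qquad u\backslash u=(u_2,\ldots,u_n,\hi),\\
 u=\mu\bigl(\hat u_1,\mu(\hat u_2,\ldots,\mu(\hat u_{n-1},\hat u_n)\ldots)\bigr).
\end{gathered}
\end{equation}
Hence $u\in S$ if and only if all its coordinates lie in $E$.
Closure under $\nu$ now shows that $E$ is closed under every $F_j$.
\end{proof}

\subsection{The involutive chain}

We enlarge some points of the $62$-element \L ukasiewicz chain to intervals.
The number $61$ is used because it is prime and leaves room for the table below.

Define chains $Y_0,\ldots,Y_{61}$, called \emph{layers}.
For $i\leq30$, let $Y_i$ be
\begin{itemize}
\item a copy of $Q(\D)$ if $i\in\{19,20,21\}$;
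\item a copy of $Q(\D)$ with the order reversed if $i\in\{16,17,22\}$;
\item a two-element chain with top $m_i$ if $i\in\{18,24,25,26\}$;
\item a singleton otherwise.
\end{itemize}
In the first two cases, write $[u]_i$ for the copy of $u\in Q(\D)$.
Let $Y_{61-i}$ be an order-reversed copy of $Y_i$, and let $x\mapsto x'$ exchange the two.
Order the disjoint union $X(\D)$ of the layers by
$$
 Y_0>Y_1>\cdots>Y_{61}.
$$
Then $'$ is an order-reversing involution.
Write $|x|=i$ for $x\in Y_i$, and call this the \emph{degree} of $x$.
Put $Y_0=\{\top\}$, $Y_1=\{c\}$ and $Y_{61}=\{\bot\}$.
Thus $c$ is the coatom and $c'$ is the atom.

Let $R$ be the symmetric ternary relation on $X(\D)$ consisting of all permutations of the following triples.
The conditions refer to the order of $Q(\D)$.
$$
\begin{array}{c|lll|l}
 \text{row}&\multicolumn{3}{c|}{\text{triple}}&\text{condition}\\
 \hline
 1&[u]_{19}&m_{26}&[w]_{16}&w<u\\
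 2&[u]_{20}&m_{25}&[w]_{16}&w<u\\
 3&[u]_{21}&m_{24}&[w]_{16}&w<u\\
 4&[u]_{21}&m_{18}&[w]_{22}&w<u\\
 5&[u]_{19}&m_{25}&[w]_{17}&w<u\\
 6&[u]_{20}&m_{24}&[w]_{17}&w<\nu(u)\\
 7&[u]_{19}&[v]_{20}&[w]_{22}&w<\mu(u,v)
\end{array}
$$
In each row the degrees lie between $16$ and $26$ and add up to $61$.
Different rows have different sets of degrees, so two degrees determine at most one row.
No entry of a triple in $R$ is the least element of its layer.

\begin{lemma}\label{lem:g}
Let $x,y\neq\top$ and $|x|+|y|<61$.
There is a unique $g(x,y)\in Y_{61-|x|-|y|}$ such that, for all $z$ in this layer,
$$
 R(x,y,z)\quad\Longleftrightarrow\quad z>g(x,y).
$$
\end{lemma}

\begin{proof}
If no $z$ satisfies $R(x,y,z)$, take the top of the layer.
If the layer has two elements and some $z$ satisfies $R(x,y,z)$, take its bottom.
The other cases follow by residuation.
A row among 1--5 with degrees $i,j,l$ gives
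$$
 g([u]_i,m_j)=[u]_l,\qquad g([w]_l,m_j)=[w]_i .
$$
Row 6 gives
$$
 g([u]_{20},m_{24})=[\nu(u)]_{17},\qquad g([w]_{17},m_{24})=[\nu^\sharp(w)]_{20}.
$$
Row 7 gives
\begin{gather*}
 g([u]_{19},[v]_{20})=[\mu(u,v)]_{22},\\
 g([u]_{19},[w]_{22})=[u\backslash w]_{20},\qquad
 g([v]_{20},[w]_{22})=[w/v]_{19}.
\end{gather*}
Since $R$ is symmetric, so is $g$.
\end{proof}

Define a commutative multiplication with unit $\top$ by putting, for $x,y\neq\top$,
$$
 xy=
 \begin{cases}
  g(x,y)'&\text{if }|x|+|y|<61,\\
  c'&\text{if }|x|+|y|=61\text{ and }x>y',\\
  \bot&\text{otherwise}.
 \end{cases}
$$
In the first case $|xy|=|x|+|y|$.

\begin{proposition}\label{prop:chain}
With $t=\top$ and $f=\bot$, this multiplication defines a simple IMTL-chain $\X(\D)$.
For $1\leq i\leq61$, the power $c^i$ is the least element of $Y_i$.
\end{proposition}

\begin{proof}
For associativity, let $x,y,z\neq\top$ and $s=|x|+|y|+|z|$.
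We show that $(xy)z$ is symmetric in $x,y,z$.

Suppose that $s<61$.
If $|xy|>26$, then $xy$ occurs in no triple of $R$.
If $|xy|\leq26$, then $x$ or $y$ has degree below $16$.
In that case $g(x,y)$ is the top of its layer, so $xy$ is the bottom of its layer and again occurs in no triple of $R$.
Hence $(xy)z$ is the least element of $Y_s$.

Suppose that $s=61$.
The inequality $xy>z'$ is equivalent to $z>g(x,y)$.
Thus $(xy)z=c'$ if $R(x,y,z)$ holds, and $(xy)z=\bot$ otherwise.

Suppose that $s>61$.
Either $|xy|+|z|=s$, or $xy\in\{c',\bot\}$.
Since $c'z=\bot$, both alternatives give $(xy)z=\bot$.

By construction, $xy=\bot$ if and only if $x\leq y'$, so Lemma~\ref{lem:dualizing} applies.
The element $c$ occurs in no triple of $R$, which gives the formula for its powers.
A nontrivial congruence identifies $\top$ with $c$, and therefore with $c^{61}=\bot$.
\end{proof}

\subsection{Subalgebras and embeddings}

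An embedding $\varepsilon:\E\to\D$ induces an embedding $\X(\varepsilon):\X(\E)\to\X(\D)$, which acts coordinatewise on the copies of $E^n$.

\begin{lemma}\label{lem:subalgebras}
\leavevmode
\begin{enumerate}[(i)]
\item The subalgebras of $\X(\D)$ are the Boolean algebra $\mathbf 2=\{\bot,\top\}$ and the algebras $\X(\E)$ with $\E$ a substructure of $\D$.
\item Every embedding $\X(\E)\to\X(\D)$ equals $\X(\varepsilon)$ for a unique embedding $\varepsilon:\E\to\D$.
\item The construction $\X$ commutes with ultraproducts and preserves elementary embeddings.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S\neq\mathbf 2$ be a subalgebra, and let $i$ be the least positive degree of an element of $S$.
Then $i<61$.
If $i>1$, choose $x\in S$ of degree $i$ and the greatest $j$ with $ji<61$.
The element $(x^j)'$ has degree $61-ji$, which is positive and, as $61$ is prime, smaller than $i$.
Hence $i=1$ and $c\in S$.

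It follows that $S$ contains the bottom $c^i$ of each layer $Y_i$ with $i\geq1$, and by involution the top of every layer.
In particular it contains all the $m_i$.
Moreover, $S$ is closed under $g(x,y)=(xy)'$.
Rows 1--5 connect the six degrees $16,17,19,20,21,22$.
So the traces of $S$ on these six layers are copies of one subset of $Q(\D)$.
By rows 6 and 7, this subset is closed under $\nu,\nu^\sharp,\mu,\backslash,/$.
By Lemma~\ref{lem:Q} it is $Q(\E)$ for a substructure $\E$, and thus $S=X(\E)$.

(ii) The image of the embedding contains $c$ by (i), so the embedding sends $c$ to $c$.
It therefore preserves the layers and their endpoints.
The proof of (i) expresses the identifications between layers, and the five operations of $Q(\D)$, by fixed terms with parameter $c$.
Hence the embedding is induced by one order embedding $Q(\E)\to Q(\D)$ preserving $0$, $1$ and these operations.
The elements $\hat x$ are the nonzero solutions of $\mu(u,1)=u$, so this map restricts to an order embedding $\varepsilon:E\to D$.
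By \eqref{eq:coordinates} it acts coordinatewise.
Since it preserves $\nu$, the map $\varepsilon$ preserves every $F_j$.

(iii) The set $X(\D)$ is a disjoint union of finitely many copies of $D^n$ and finitely many points.
Its operations are defined in $\D$ by formulas depending only on $\sigma$.
\end{proof}

\subsection{Moving the constants}

In $\X(\D)$ the constants generate only $\mathbf 2$.
To obtain CIP we need variants in which $c$ is definable.

Adjoin two new elements $t$ and $f=t'$ to $X(\D)$, with
$$
 \bot<f<c',\qquad c<t<\top .
$$
Put $j(f)=c'$ and $j(x)=x$ for $x\in X(\D)$.
Let $t$ be the new unit, and define $xy=j(x)j(y)$ for $x,y\neq t$.
This multiplication is commutative and associative.

We check that $xy\leq f$ is equivalent to $x\leq y'$.
This is clear if a factor is $t$, or if both factors lie in $X(\D)$.
For $x\neq t$, the inequality $xf\leq f$ holds exactly when $x\neq\top$, that is, when $x\leq f'$.
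Lemma~\ref{lem:dualizing} now gives an involutive $\FLe$-chain, whose product and residual extend those of $\X(\D)$.
A product equals $t$ only when both factors do.
Hence $X(\D)\cup\{t\}$ is closed under product and residual.

\begin{definition}\label{def:variants}
Put $\X_0(\D)=\X(\D)$, and define four further chains.
\begin{enumerate}[(1)]
\item $\X_1(\D)$ is the involutive chain on $X(\D)\cup\{t,f\}$ just constructed.
\item $\X_2(\D)$ is $\X(\D)$ with the falsum changed to $c$.
\item $\X_3(\D)$ is the residuated chain $X(\D)\cup\{t\}$ with falsum $\bot$.
\item $\X_4(\D)$ is the falsum-free reduct of $\X_3(\D)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:variants}
Let $1\leq i\leq4$.
The chain $\X_i(\D)$ is simple, and its nontrivial subalgebras are the algebras $\X_i(\E)$ with $\E$ a substructure of $\D$.
Only $\X_4(\D)$ has a trivial subalgebra.
Parts (ii) and (iii) of Lemma~\ref{lem:subalgebras} hold for $\X_i$.
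\end{lemma}

\begin{proof}
In $\X_1(\D)$ we have $\top=(f^2)'$ and $c=(\top f)'$.
In $\X_2(\D)$ the element $c$ is a constant.
In $\X_3(\D)$ and $\X_4(\D)$, every $x\neq t$ satisfies $x\to x=\top$, and $\top\to t=c$.

Thus each nontrivial subalgebra contains $c$, $\bot=c^{61}$ and $\top$, and embeddings preserve these elements.
Its intersection with $X(\D)$ is a subalgebra of $\X(\D)$ other than $\mathbf 2$, so Lemma~\ref{lem:subalgebras} applies.
Simplicity follows as before, since $c$ is the lower cover of the unit and $c^{61}=\bot$.
\end{proof}

\section{The transfer theorem and the positive results}\label{sec:positive}

\subsection{Transfer of amalgamation}

Let $\K\subseteq\Dis$ be a universal class, possibly empty.
Let $\V_0(\K)$ be the variety generated by $\mathbf 2$ and the chains $\X(\D)$ with $\D\in\K$.
For $1\leq i\leq4$, let $\V_i(\K)$ be the variety generated by the chains $\X_i(\D)$ with $\D\in\K$.

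\begin{theorem}\label{thm:transfer}
Let $\K\subseteq\Dis$ be a universal class.
\begin{enumerate}[(i)]
\item Up to isomorphism, the nontrivial chains in $\V_i(\K)$ are the $\X_i(\D)$ with $\D\in\K$, together with $\mathbf 2$ if $i=0$.
In particular, each map $\K\mapsto\V_i(\K)$ is injective.
\item The variety $\V_0(\K)$ of IMTL-algebras has AP if and only if $\K$ has AP and JEP.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The listed chains are simple.
By Lemmas~\ref{lem:subalgebras} and~\ref{lem:variants}, their class is closed under ultraproducts and nontrivial subalgebras.
J\'onsson's Lemma gives the first claim.
The second follows because $\X_i(\D)$ determines $\D$ up to isomorphism.

(ii) By Lemma~\ref{lem:simple-transfer}, it is enough to consider V-formations of the chains listed in (i).
If one of the targets is $\mathbf 2$, the other target is an amalgam.
Otherwise the targets are $\X(\D_1)$ and $\X(\D_2)$, and any chain amalgam has the form $\X(\D_3)$ with $\D_3\in\K$.
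We apply Lemma~\ref{lem:subalgebras}(ii).
Over $\mathbf 2$, the amalgams correspond to the joint embeddings of $\D_1$ and $\D_2$.
Over $\X(\E)$, the V-formation and its amalgams correspond to a V-formation over $\E$ in $\K$ and its amalgams.
\end{proof}

\subsection{A sufficient condition for Craig interpolation}

\begin{definition}\label{def:extremal}
A structure $\D\in\Dis$ \emph{has extremal terms} if for every quantifier-free formula $\theta(y,\bar x)$ there is a finite set $T$ of terms in $\bar x$ with the following property.
For each value of $\bar x$ for which $\theta(y,\bar x)$ has a solution $y$, it has a greatest and a least solution, and both are values of terms in $T$.
\end{definition}

\begin{theorem}\label{thm:craig}
Suppose that $\D$ has extremal terms, and let $\K$ be the class of structures elementarily equivalent to $\D$.
Then $\K$ is a universal class, $\V_0(\K)$ has AP, and $\V_1(\K),\ldots,\V_4(\K)$ have CIP.
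\end{theorem}

\begin{proof}
The property in Definition~\ref{def:extremal} passes to all members of $\K$, with the same sets $T$.
In $\K$, the formula $\exists y\,\theta$ is equivalent to $\bigvee_{\tau\in T}\theta(\tau(\bar x),\bar x)$.
Hence $\K$ has quantifier elimination, and the property holds for all formulas $\theta$.

By the Tarski--Vaught test, every substructure of a member of $\K$ is an elementary substructure.
Thus $\K$ is universal.
Elementary amalgamation \cite{Hodges} gives AP and JEP for $\K$, so $\V_0(\K)$ has AP by Theorem~\ref{thm:transfer}.

Fix $1\leq i\leq4$ and $\E\in\K$.
Every nonempty definable subset of $\E$ has a greatest and a least element.
Working one coordinate at a time, we obtain the same for the lexicographic power $E^n$.
Now $\X_i(\E)$ is a finite ordinal sum of points and of copies of $E^n$ or its dual.
Therefore every nonempty definable subset of $\X_i(\E)$ has a greatest element.

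Suppose that $\V_i(\K)$ satisfies $\varphi(\bar x,\bar y)\leq\psi(\bar x,\bar z)$.
We claim that, for all $\E\in\K$ and all tuples $\bar a,\bar b$ in $\X_i(\E)$, there is a tuple of terms $\bar\tau(\bar x)$ with
\begin{equation}\label{eq:witness}
 \varphi(\bar a,\bar b)\leq\varphi(\bar a,\bar\tau(\bar a)).
\end{equation}
If $\bar a$ generates a nontrivial subalgebra, then this subalgebra is $\X_i(\E_0)$ for an elementary substructure $\E_0$ of $\E$.
It is therefore an elementary subalgebra.
The function $\bar y\mapsto\varphi(\bar a,\bar y)$ attains a maximum on $\X_i(\E)$.
By elementarity the maximum is attained at a tuple from $\X_i(\E_0)$, and this gives \eqref{eq:witness}.
If $\bar a$ generates the trivial subalgebra, then $i=4$ and
$$
 \varphi(\bar a,\bar b)\leq\psi(\bar a,t,\ldots,t)=t=\varphi(\bar a,t,\ldots,t).
$$
This proves the claim.

Finitely many tuples $\bar\tau_1,\ldots,\bar\tau_r$ suffice for all choices of $\E,\bar a,\bar b$.
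Otherwise an ultraproduct of counterexamples, indexed by the finite sets of tuples of terms, would contradict the claim.
Put
$$
 \chi(\bar x)=\bigvee_{l=1}^{r}\varphi(\bar x,\bar\tau_l(\bar x)).
$$
Then $\varphi\leq\chi$ holds in the generators of $\V_i(\K)$.
Substituting $\bar\tau_l(\bar x)$ for $\bar y$ in $\varphi\leq\psi$ gives $\chi\leq\psi$.
\end{proof}

\subsection{Continuum many varieties}

Let $\sigma$ contain one further unary symbol $q$.
For an irrational $\alpha\in(0,1)$, let $\D_\alpha$ have universe $\Z$, ordered by
$$
 0\prec1\prec2\prec\cdots\prec-3\prec-2\prec-1 .
$$
Put $q(x)=\hi$ if the fractional part of $x\alpha$ is less than $\alpha$, and $q(x)=\lo$ otherwise.

\begin{lemma}\label{lem:rotation}
The structure $\D_\alpha$ has extremal terms.
\end{lemma}

\begin{proof}
Fix a quantifier-free formula $\theta(y,\bar x)$, and let $r$ exceed twice the length of every term in it.
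Given values for $\bar x$, call these values and the two endpoints \emph{marked}.
Call $y$ \emph{free} if it is more than $r$ steps, possibly infinitely many, from every marked point.
For an integer $y$, put
$$
 W(y)=\bigl(q(y-r),\ldots,q(y+r)\bigr).
$$

Every term contains at most one variable.
Let $y$ be free.
A term in $y$ without $q$ has the value $y+j$ for a fixed $j$ with $|j|<r/2$.
A term in $y$ that contains $q$ has a value determined by $W(y)$, fewer than $r/2$ steps from an endpoint.
A term without $y$ has a value fewer than $r/2$ steps from a marked point.
Hence, for free $y$, the truth of $\theta$ depends only on $W(y)$ and on which marked points lie below $y$.

Prescribing $W(y)$ amounts to requiring that $y\alpha$ lie in a finite intersection of arcs of $\mathbb R/\Z$, each closed on the left and open on the right.
Such a set, if nonempty, has nonempty interior.
Since $\alpha$ is irrational, there is $L$, depending only on $r$ and $\alpha$, such that every value of $W$ is taken on every set of $L$ consecutive integers.

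Let $y$ be a solution of $\theta$ more than $r+L$ steps from every marked point, and let $z$ be the next marked point above it.
The points $z-r-L,\ldots,z-r-1$ are free and lie between $y$ and $z$.
One of them has the same value of $W$ as $y$, and is therefore a solution.

Thus every solution is bounded above by a solution at most $r+L$ steps from a marked point.
The points of the latter kind are the values of a fixed finite set of terms built from $\bar x,\lo,\hi,\suc,\pre$.
So a greatest solution exists and is among them.
The argument for least solutions is symmetric.
\end{proof}

\begin{theorem}\label{thm:continuum}
There are exactly $2^{\aleph_0}$ varieties of IMTL-algebras with AP.
Moreover, each of the following has exactly $2^{\aleph_0}$ subvarieties with CIP, and hence with AP:
\begin{enumerate}[(1)]
\item semilinear involutive $\FLe$-algebras;
\item semilinear $\FLe$-algebras satisfying $x\leq t$;
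\item semilinear $\FLe$-algebras satisfying $f\leq x$;
\item semilinear commutative residuated lattices.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\K_\alpha$ be the class of structures elementarily equivalent to $\D_\alpha$.
By equidistribution, the set of $l\in\N$ such that $\K_\alpha$ satisfies $q(\suc^l(\lo))=\hi$ has density $\alpha$.
Hence the classes $\K_\alpha$ are pairwise distinct.
By Theorem~\ref{thm:transfer}(i), for each $i$ the varieties $\V_i(\K_\alpha)$ are pairwise distinct as well.

By Lemma~\ref{lem:rotation} and Theorem~\ref{thm:craig}, $\V_0(\K_\alpha)$ has AP.
For $1\leq i\leq4$, the variety $\V_i(\K_\alpha)$ has CIP and lies in the $i$th variety of the statement.
The upper bound holds because the language is countable.
\end{proof}

\begin{remark}
Parts (2) and (3) show that Theorem~\ref{thm:mtl} needs both weakening axioms.
Part (1) shows that Theorem~\ref{thm:odd-even} needs the restriction to odd or even chains.
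Part (4) contrasts with the sixty idempotent commutative semilinear varieties with AP \cite{FussnerMetcalfeSantschi}.
All these examples satisfy $x^{62}=x^{61}$, but their generating chains are infinite and one-generated.
Thus the conclusion of Theorem~\ref{thm:potency} cannot be strengthened to local finiteness.
\end{remark}

\section{Undecidability}\label{sec:undecidability}

\begin{lemma}\label{lem:basis}
Fix $\sigma$.
Given a universal $\sigma$-sentence $\theta$, let $\K_\theta$ be the class of its models in $\Dis$.
One can compute from $\theta$ a finite set of equations that axiomatizes $\V_0(\K_\theta)$ relative to IMTL-algebras.
\end{lemma}

\begin{proof}
The coatom $c$ is first-order definable in $\X(\D)$.
By the proof of Lemma~\ref{lem:subalgebras}, formulas depending only on $\sigma$ define in $\X(\D)$ the layers, a copy of $\D$ on the elements $[\hat x]_{19}$, and the coordinates of every element.
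Conversely, $\X(\D)$ is defined in $\D$ by fixed formulas, and $\Dis$ is finitely axiomatized.

So a single sentence can say of an algebra that these formulas define a structure $\D\in\Dis$ satisfying $\theta$, and that the coordinates give an isomorphism with $\X(\D)$.
Let $\Psi_\theta$ be the disjunction of this sentence with the assertion that there are at most two elements.
It is computable from $\theta$.
By Theorem~\ref{thm:transfer}(i), an IMTL-chain satisfies $\Psi_\theta$ if and only if it belongs to $\V_0(\K_\theta)$.

By compactness, some finite set $\Sigma$ of equations of $\V_0(\K_\theta)$ is equivalent to $\Psi_\theta$ over the finitely axiomatized theory of IMTL-chains.
We find such a set by searching through all finite sets of equations and all first-order proofs.
Since a semilinear variety is determined by its chains, $\Sigma$ is the required axiomatization.
\end{proof}

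\begin{theorem}\label{thm:undecidable}
Each of the following properties of a variety of IMTL-algebras, given by finitely many equations, is undecidable:
\begin{enumerate}[(i)]
\item having AP;
\item having CIP;
\item being the variety of Boolean algebras.
\end{enumerate}
The same holds, a fortiori, for finitely axiomatized extensions of MTL, IUL and UL.
\end{theorem}

\begin{proof}
Fix a finitely presented semigroup $S$ with unsolvable word problem \cite{Post}.
It is countably infinite.
Let $\sigma$ contain a binary symbol $\circ$, constants for the generators of $S$, and two further unary symbols $q_1,q_2$.
For words $u,v$ in the generators, let $\theta$ be the universal sentence asserting that $\circ$ is associative, that the defining relations of $S$ hold, that $u\neq v$, and that
\begin{equation}\label{eq:colours}
 \forall x\,\forall y\;\bigl(q_1(x)=\lo\ \text{ or }\ q_2(y)=\lo\bigr).
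\end{equation}
By Lemma~\ref{lem:basis}, a finite axiomatization of $\V_0(\K_\theta)$ is computable from $u$ and $v$.

If $u=v$ in $S$, then $\K_\theta$ is empty.
Hence $\V_0(\K_\theta)$ is the variety of Boolean algebras, and has all three properties.

Suppose that $u\neq v$ in $S$.
Give $S$ an order of the same type as the order of $\D_\alpha$, and let $q_1$ and $q_2$ be constantly $\lo$.
This defines a structure $\D\in\K_\theta$.
Choose a proper elementary extension of $\D$ and an element $e$ of it outside $D$.
For $l=1,2$, obtain $\D_l$ from this extension by changing the single value $q_l(e)$ to $\hi$.

Both $\D_1$ and $\D_2$ belong to $\K_\theta$ and extend $\D$.
By \eqref{eq:colours}, no member of $\K_\theta$ contains copies of both.
Theorem~\ref{thm:transfer}(ii) shows that $\V_0(\K_\theta)$ fails AP.
It therefore fails CIP and is not the variety of Boolean algebras.

A decision procedure for any of the three properties would thus solve the word problem of $S$.
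\end{proof}

\section{Conclusion}\label{sec:conclusion}

Craig interpolation and amalgamation behave very differently in semilinear commutative varieties.

Craig interpolation requires term-definable approximate square roots, and these exclude elements of infinite order.
With weakening, or for odd and even involutive chains, only idempotent varieties survive, and the classification is finite.
Once the constants are allowed to move, continuum many varieties have CIP.

Amalgamation admits no countable list even under weakening and involution.
The varieties of IMTL-algebras reproduce the amalgamation behaviour of all universal classes of bounded discretely ordered structures, and the property is undecidable.
The countable classifications known for MV-algebras, BL-algebras and idempotent chains therefore do not follow from commutativity and semilinearity alone.

The chains constructed here have a lower cover of the unit, so they do not come from t-norms or uninorms on the real interval.
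We leave open how many standard complete logics have deductive interpolation.

\end{document}
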